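\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Lower bounds for the Vitali covering constant in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite family of balls in a $d$-dimensional real normed space has a pairwise disjoint subfamily covering at least a
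\[\frac{(\log 3-o(1))\,d}{3^d}\]
fraction of its union. This improves the Vitali covering lemma by a factor linear in the dimension. For general norms the best previous gain, due to Xie and Ge, was a factor of $2$ and required equal radii. The result extends to homothets of any convex body. The proof combines a volume bound for Minkowski sums with polar projection bodies and an ordered version of the independent set theorem of Campos, Jenssen, Michelen, and Sahasrabudhe.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take finitely many homothets $x+rK$, with $r>0$, of a convex body $K\subset\RR^d$. How much of their union can be covered by a pairwise disjoint subfamily? Following R.~Rado \cite{Rado49}, let $F(K)$ be the largest fraction of the volume that can be guaranteed for every such family. Let $f(K)\geq F(K)$ be the corresponding constant for families of translates. The question goes back to T.~Rad\'o \cite{Rado28}, who showed in 1928 that the answer for intervals is $1/2$. His conjecture that $F(K)=1/4$ for a square was disproved by Ajtai \cite{Ajtai}.

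\vspace{2mm}

The basic lower bound is the Vitali covering lemma. A homothet that meets $x+rK$ and is no larger lies inside $x+r(2K-K)$. So choosing disjoint homothets greedily, from largest to smallest, gives
\[F(K)\geq\frac1{R(K)},\qquad\text{where }R(K)=\frac{\vol(2K-K)}{\vol K}.\]
If $K$ is centrally symmetric, so that the homothets are the balls of a norm, this reads $F(K)\geq3^{-d}$. The refinements in \cite{Rado49,BDJ} gain only a factor $1+o(1)$ in high dimensions; see the survey \cite{Survey}. Recently Xie and Ge \cite{XG} proved $f(K)\geq 2/(3^d+2^d)$ for every symmetric $K$, and $f(K)\geq cd\,3^{-d}$ for the Euclidean ball. We know of no earlier unbounded improvement that holds for all norms, even for balls of equal radius.

\vspace{2mm}

We obtain such an improvement for all convex bodies and arbitrary radii. All logarithms are natural.

\begin{theorem}\label{thm:main} Every convex body $K\subset\RR^d$ satisfies
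\[F(K)\geq(1-o(1))\frac{\log R(K)}{R(K)},\]
where $o(1)\to0$ as $d\to\infty$, uniformly in $K$.
\end{theorem}

The Brunn--Minkowski inequality gives $R(K)\geq3^d$, so the gain over Vitali's bound is always at least linear in $d$. For symmetric bodies $R(K)=3^d$, and the theorem takes the following form.

\begin{corollary}\label{cor:main} Every centrally symmetric convex body $K\subset\RR^d$ satisfies
\[f(K)\geq F(K)\geq(\log3-o(1))\frac d{3^d}.\]
\end{corollary}

Xie and Ge \cite[Conjecture~6.1]{XG} conjectured that a lower bound of order $d^ka^{-d}$ on the translative packing density of $K$ forces a lower bound of order $d^k(1+a)^{-d}$ on $f(K)$. By a theorem of Schmidt \cite{Schmidt58}, the hypothesis holds with $(a,k)=(2,1)$ for every symmetric body. Corollary~\ref{cor:main} proves this case of the conjecture, and does so for $F$ as well as $f$. We do not prove the conjecture for all $a$ and $k$.

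\vspace{2mm}

As for upper bounds, families of translates through a common point show that $f(K)\leq2^{-d}$. For the Euclidean ball, bounds on spherical codes give $f(K)=O(2.447^{-d})$; see \cite{Survey}. An exponential gap therefore remains, and Theorem~\ref{thm:main} does not decide whether the base $3$ can be lowered for all norms at once.

\vspace{2mm}

Our approach comes from sphere packing. Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS} showed that a graph with maximum degree $\Delta$ and small codegrees has an independent set of density $(1-o(1))\log\Delta/\Delta$. Schildkraut \cite{Schildkraut} used this to pack balls in arbitrary norms. His key observation is that two balls have many common neighbors only if the difference of their centers lies in a small multiple of the \emph{polar projection body}. This follows from an inequality of Schmuckenschl\"ager \cite{Schmuckenschlager}. That body has tiny volume by Petty's inequality \cite{Petty} (an argument he attributes to Naor), so the offending pairs can be deleted from a random sample.

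\vspace{2mm}

Two obstacles arise in Rado's problem. First, the centers are prescribed, so they may all lie in a set of volume zero. What must be bounded is the volume of the \emph{Minkowski sum} of $K$ with the polar projection body, and Petty's inequality does not control this. Second, a large ball can meet arbitrarily many small ones, so the maximum degree is not under control. We therefore prove a version of the theorem of \cite{CJMS} that only counts neighbors coming earlier in a given order, and that treats all vertices equally. Its proof uses the weight process that Martinsson \cite{Martinsson} introduced for triangle-free degenerate graphs.

\subsection{Special cases}\label{sec:special}

We compare Theorem~\ref{thm:main} with earlier bounds for some familiar bodies.

\subsubsection*{\texorpdfstring{$\ell_p$}{lp}-balls} For the cube, far more is true: Rado \cite{Rado49} showed that $f=2^{-d}$, and Dall'Ara \cite{DallAra} that $F\geq c\,2^{-d}/(d\log d)$. For the Euclidean ball, the bound of \cite{XG} is $(0.093\ldots-o(1))d\,3^{-d}$ and concerns equal radii, while Corollary~\ref{cor:main} has the constant $1.098\ldots$ and allows arbitrary radii. For the cross-polytope, we know of no earlier bound beyond the general ones above.

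\subsubsection*{Simplex} For a simplex, $R(K)=\sum_k\binom dk^22^k=(3+2\sqrt2+o(1))^d$. Here Theorem~\ref{thm:main} multiplies Vitali's bound by $(1.76\ldots-o(1))d$.

\section{Outline and proof sketch}\label{sec:outline}

This section describes the construction, states its three ingredients, and derives Theorem~\ref{thm:main} from them.

Normalize $K$ so that $\vol K=1$ and $0\in K$, and write
\[L=K-K,\qquad T=K+L=2K-K,\qquad R=\vol T.\]
Then $K\subset L$ and $T-T=3L$. The Rogers--Shephard inequality \cite{RS57} gives $\vol L\leq\binom{2d}d\leq4^d$. Since $T\subset2L$, we have $3^d\leq R\leq8^d$.

List the given homothets as $K_i=x_i+r_iK$ for $i\in[n]=\{1,\dots,n\}$, with $r_1\geq\dots\geq r_n$, and let $U$ be their union. Let $G$ be the graph on $[n]$ in which $i$ and $j$ are adjacent when $K_i\cap K_j\neq\emptyset$. In any graph with ordered vertices, $N^-(j)$ denotes the set of \emph{earlier neighbors} of $j$, that is, its neighbors $i<j$.

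\subsection{Construction of the subfamily}\label{sec:constr} The construction depends on a parameter $\Delta$ and has three steps.
\begin{enumerate}
\item Run a fractional form of Vitali's algorithm, in which each homothet may meet earlier ones of total weight $\Delta$. This yields weights $q_j\in[0,1]$ whose weighted total volume is at least about $(\Delta/R)\vol U$.
\item Keep each $j$ with probability $q_j$. Delete the few vertices that have too many earlier neighbors, or that share too many of them with an earlier vertex.
\item In the remaining graph, choose a random independent set that contains each vertex with probability about $\log\Delta/\Delta$.
\end{enumerate}
The resulting disjoint subfamily covers about a $\log\Delta/R$ fraction of $U$. The task is thus to carry out these steps with $\Delta=R^{1-o(1)}$.

\subsection{Structure of the proof}\label{sec:structure} Define the open set
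\[I_K=\left\{x\in\RR^d:\vol(T\cap(T+x))>d^{-22}\vol T\right\},\]
and put
\[V=\vol(K+I_K),\qquad\Delta_K=\frac R{d^{17}V}.\]
For $d\geq2$ we have $0\in I_K$, and hence $V\geq1$. The first two steps are contained in the following lemma, proved in Section~\ref{sec:select}.

\begin{lemma}[cf.~{\cite[Lemma~2.1]{Schildkraut}}]\label{lem:select} Let $d$ be sufficiently large, and suppose that $\Delta=\Delta_K$ is at least $2^d$. Then there is a set $X\subset[n]$ such that
\begin{itemize}
\item $\sum_{j\in X}\vol K_j\geq(1-4/d)(\Delta/R)\vol U$,
\item $|X\cap N^-(j)|\leq(1+1/d)\Delta$ for every $j\in X$, and
\item $|X\cap N^-(i)\cap N^-(j)|\leq4d^{-6}\Delta$ for all distinct $i,j\in X$.
\end{itemize}
\end{lemma}

The third step is the following extension of \cite[Theorem~1.3]{CJMS}, proved in Section~\ref{sec:graph}.

\begin{theorem}\label{thm:graph} Let $H$ be a finite graph with linearly ordered vertices. Suppose that
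\[|N^-(v)|\leq\Delta\qquad\text{and}\qquad|N^-(u)\cap N^-(v)|\leq\frac\Delta{(\log\Delta)^4}\]
for all vertices $v$ and all $u\neq v$. Then $H$ has a random independent set $A$ such that, for every vertex $v$,
\[\Pr[v\in A]\geq(1-o(1))\frac{\log\Delta}\Delta.\]
The $o(1)$ term depends only on $\Delta$ and tends to zero as $\Delta\to\infty$.
\end{theorem}

Finally, we need $\Delta_K$ to be large. This is the geometric part of the argument, carried out in Section~\ref{sec:volume}.

\begin{proposition}\label{prop:volume} For $d\geq2$, every convex body $K\subset\RR^d$ of volume $1$ satisfies
\[\vol(K+I_K)\leq\exp\left(308\,d^{8/9}\log d\right).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}] We may assume that $d$ is large. Let $\Delta=\Delta_K$. Since $R\geq3^d$, Proposition~\ref{prop:volume} gives
\[\log\Delta\geq\log R-17\log d-308\,d^{8/9}\log d=(1-o(1))\log R.\]
In particular $\Delta\geq2^d$. Let $X$ be given by Lemma~\ref{lem:select}, and put $\Delta'=(1+1/d)\Delta$. As $\Delta'\leq R\leq8^d$, we have $4d^{-6}\Delta\leq\Delta'/(\log\Delta')^4$. So Theorem~\ref{thm:graph} applies to the induced graph $G[X]$ with parameter $\Delta'$. It gives a random set $A$ that indexes pairwise disjoint homothets and satisfies
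\[\EE\sum_{j\in A}\vol K_j\geq(1-o(1))\frac{\log\Delta'}{\Delta'}\cdot\frac\Delta R\vol U\geq(1-o(1))\frac{\log R}R\vol U.\]
Some outcome of $A$ attains at least the expected volume.
\end{proof}

\section{Selecting the set \texorpdfstring{$X$}{X}: Proof of Lemma~\ref{lem:select}}\label{sec:select}

We use the Chernoff bound in the following form.

\begin{lemma}[see {\cite[Chapter~2]{JLR}}]\label{lem:chernoff} If $Z$ is a sum of independent indicator variables with $\EE Z\leq\mu$, and $0<t\leq1$, then $\Pr[Z>(1+t)\mu]\leq e^{-t^2\mu/3}$.
\end{lemma}

As in \cite{XG}, partition $U$ into the cells $U_j=K_j\setminus\bigcup_{i<j}K_i$, and let $u_j=\vol U_j\leq r_j^d$. We will repeatedly use the inclusion
\begin{equation}\label{eq:neighbor}
K_j\subset x_i+r_iK+r_jL\qquad\text{whenever }K_i\cap K_j\neq\emptyset.
\end{equation}
It holds because $K_j\subset p+r_jL$ for any $p\in K_i\cap K_j$.

Set
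\[\lambda=\frac1{d^{16}V},\qquad\eps=\frac{14\log d}d,\]
so that $\Delta=\lambda R/d$. For large $d$ we have $(1-\eps/2)^d\leq d^{-7}$ and $(1-\eps)^{-d}\leq d^{15}$. For each $j$, define
\[S(j)=\{i<j:(1-\eps)r_i\leq r_j\},\qquad B(j)=N^-(j)\setminus S(j).\]
Thus $S(j)$ consists of the earlier homothets of size similar to $K_j$, whether or not they meet it, and $B(j)$ consists of the substantially bigger neighbors.

\begin{proof}[Proof of Lemma~\ref{lem:select}] \emph{Step 1: the weights.} Define $q_1,\dots,q_n$ in order. Call $j$ \emph{active} if
\begin{equation}\label{eq:active}
\sum_{i\in N^-(j)}q_i\leq\Delta\qquad\text{and}\qquad\sum_{i\in B(j)}q_i\leq d^{-6}\Delta.
\end{equation}
Put $q_j=\lambda u_j/r_j^d\leq1$ if $j$ is active, and $q_j=0$ otherwise. Let $\Sigma=\sum_jq_jr_j^d$. We claim that
\begin{equation}\label{eq:fractional}
\vol U\leq\left(1+\frac2d\right)\frac R\Delta\,\Sigma.
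\end{equation}
The cells of the active indices have total volume $\Sigma/\lambda=R\Sigma/(d\Delta)$.

If $i\in N^-(j)$, then $U_j\subset x_i+r_iT$ by \eqref{eq:neighbor}. The cells are disjoint, so those whose indices violate the first condition in \eqref{eq:active} have total volume at most
\[\frac1\Delta\sum_ju_j\sum_{i\in N^-(j)}q_i=\frac1\Delta\sum_iq_i\sum_{j:\,i\in N^-(j)}u_j\leq\frac{R\Sigma}\Delta.\]

If $i\in B(j)$, then \eqref{eq:neighbor} and $K\subset L$ give
\[U_j\subset x_i+r_i\big(K+(1-\eps)L\big)\subset x_i+(1-\eps/2)r_iT,\]
a set of volume at most $d^{-7}Rr_i^d$. By the same double count, the cells whose indices violate the second condition have total volume at most $(d^6/\Delta)\cdot d^{-7}R\Sigma=R\Sigma/(d\Delta)$. Adding the three contributions proves \eqref{eq:fractional}.

\vspace{2mm}

\emph{Step 2: sampling and deletion.} Let $\bX$ contain each $j$ independently with probability $q_j$. Fix an active $j$, and write $s=r_j/(1-\eps)$. Call $j$ \emph{bad} if at least one of the following holds:
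\begin{enumerate}[(B1)]
\item $|\bX\cap N^-(j)|>(1+1/d)\Delta$;
\item $|\bX\cap B(j)|>2d^{-6}\Delta$;
\item some $i\in\bX\cap S(j)$ has $x_i-x_j\in sI_K$;
\item some $i\in\bX\cap S(j)$ has $x_i-x_j\notin sI_K$ and $|\bX\cap S(j)\cap N^-(i)\cap N^-(j)|>2d^{-6}\Delta$.
\end{enumerate}
We show that $j$ is bad with probability at most $2/d$. By \eqref{eq:active} and Lemma~\ref{lem:chernoff}, the events (B1) and (B2) each have probability at most $\exp(-d^{-6}\Delta/3)$.

For the other two events, note that $r_j\leq r_i\leq s$ for all $i\in S(j)$. Since the cells are disjoint, every measurable $\Omega\subset\RR^d$ satisfies
\begin{equation}\label{eq:spread}
\sum_{i\in S(j):\,K_i\subset\Omega}q_i\leq\frac{\lambda\vol\Omega}{r_j^d}\leq\lambda d^{15}\,\frac{\vol\Omega}{s^d}.
\end{equation}
An index $i$ as in (B3) has $K_i\subset x_j+s(I_K+K)$. So, by \eqref{eq:spread}, the event (B3) has probability at most $\lambda d^{15}V=1/d$.

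For (B4), fix $i\in S(j)$ with $x_i-x_j\notin sI_K$, and let $C_i=S(j)\cap N^-(i)\cap N^-(j)$. By \eqref{eq:neighbor}, every $h\in C_i$ satisfies
\[K_h\subset(x_i+sT)\cap(x_j+sT).\]
By the definition of $I_K$, this intersection has volume at most $d^{-22}Rs^d$. Hence \eqref{eq:spread} gives
\[\EE|\bX\cap C_i|\leq d^{-7}\lambda R=d^{-6}\Delta.\]
The set $C_i$ does not contain $i$. By independence and Lemma~\ref{lem:chernoff}, the probability that $i$ witnesses (B4) is at most $q_i\exp(-d^{-6}\Delta/3)$.

This probability is zero unless $C_i$ is nonempty. In that case $x_i-x_j\in s(T-T)=3sL$, and so $K_i\subset x_j+4sL$. By \eqref{eq:spread}, the sum of $q_i$ over such $i$ is at most $\lambda d^{15}4^d\vol L\leq16^d$. Altogether, as $\Delta\geq2^d$ and $d$ is large,
\[\Pr[j\text{ is bad}]\leq\frac1d+(2+16^d)\exp(-d^{-6}\Delta/3)\leq\frac2d.\]

\vspace{2mm}

\emph{Step 3: verification.} Let $X$ consist of the elements of $\bX$ that are not bad. Whether $j$ is bad depends only on indices before $j$, so $\Pr[j\in X]\geq(1-2/d)q_j$. Thus some outcome has $\sum_{j\in X}r_j^d\geq(1-2/d)\Sigma$. Together with \eqref{eq:fractional}, this gives the first assertion of the lemma. The second holds because (B1) fails for all $j\in X$.

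For the third, take $i<j$ in $X$. At most $2d^{-6}\Delta$ of their common earlier neighbors in $X$ lie in $B(j)$, because (B2) fails for $j$. All others lie in $S(j)$. If there is such a neighbor $h$, then $r_i\leq r_h$ shows that $i\in S(j)$ as well. Since (B3) and (B4) fail for $j$, there are then at most $2d^{-6}\Delta$ such neighbors.
\end{proof}

\section{Finding the independent set: Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

Identify the vertices of $H$ with $[n]$. Fix $\gamma\in(0,1/2)$, and let $\Delta$ be sufficiently large in terms of $\gamma$. We construct $A$ so that $\Pr[v\in A]\geq(1-2\gamma)\log\Delta/\Delta$ for every $v$. Set
\[\ell=\log\Delta,\qquad\alpha=\frac{(1-\gamma)\ell}\Delta,\qquad\beta=\Delta^{-\gamma/3},\qquad c=4\ell^{-3},\qquad k=\lfloor\ell^2\rfloor.\]
We may assume that $\beta<1/2$ and $k\beta\leq\ell^{-3}\leq\gamma\ell/4$.

Each vertex $v$ carries a weight $w_v(t)$, starting from $w_v(0)=\alpha$. As in \cite{Martinsson}, we visit the vertices in order, select each with probability given by its current weight, and update the weights of its later neighbors so as to preserve their means. We add a rule that discards a vertex when the process goes wrong near it.

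At step $t=1,\dots,n$, put $p_t=w_t(t-1)$, and for $u\neq v$ define
\[D_v(t)=\sum_{i\in N^-(v),\ i\leq t}p_i,\qquad D_{uv}(t)=\sum_{i\in N^-(u)\cap N^-(v),\ i\leq t}p_i.\]
We also set $D_v(0)=D_{uv}(0)=0$. The step has three parts.
\begin{enumerate}
\item A pair $\{u,v\}$ \emph{fails} at step $t$ if $w_u(t-1)w_v(t-1)>0$ and $D_{uv}(t)>c$. A vertex $v>t$ \emph{fails} at step $t$ if $w_v(t-1)>0$ and either $D_v(t)>(1-\gamma/2)\ell$ or some pair inside $N^-(v)$ fails at step $t$.
\item Add $t$ to $A$ with probability $p_t$.
\item If the vertex $v$ fails at step $t$, put $w_v(t)=0$. Otherwise, put
\[w_v(t)=\begin{cases}0&\text{if }t\in N^-(v)\text{ and }t\in A,\\ w_v(t-1)/(1-p_t)&\text{if }t\in N^-(v)\text{ and }t\notin A,\\ w_v(t-1)&\text{if }t\notin N^-(v).\end{cases}\]
\end{enumerate}
A weight that reaches zero stays zero, so $A$ is independent. The failures at step $t$ are determined by the first $t-1$ steps. Also, $w_v(t)=p_v$ for all $t\geq v-1$.

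All weights are at most $\beta$, so the process is well defined. Indeed, suppose this holds before time $t$, and let $v>t$ have $w_v(t)>0$. Then $v$ has not failed, so $D_v(t)\leq(1-\gamma/2)\ell$ and
\[w_v(t)=\alpha\prod_{i\in N^-(v),\ i\leq t}\frac1{1-p_i}\leq\alpha e^{(1+2\beta)D_v(t)}\leq\ell\,\Delta^{-\gamma/2}e^{2\beta\ell}\leq\beta.\]

Call a set $B$ of vertices \emph{clean at time $t$} if $D_{uv}(t)\leq c$ for all distinct $u,v\in B$ with $w_u(t)w_v(t)>0$. A pair violating this condition fails at step $t$. Consequently,
\begin{equation}\label{eq:clean}
\text{if $t<v$ and $w_v(t)>0$, then every subset of $N^-(v)$ is clean at time $t$.}
\end{equation}

The main point is that the total weight $W_B(t)=\sum_{v\in B}w_v(t)$ of a clean set is unlikely to be much larger than its initial value. We bound its upper tail using elementary symmetric polynomials, in the manner of \cite{SSS}.

\begin{lemma}\label{lem:tail} Let $B\subset[n]$ and $x>k\beta$. The probability that there is a time $t$ at which $B$ is clean and $W_B(t)\geq x$ is at most
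\[\Delta^4\left(\frac{\alpha|B|}{x-k\beta}\right)^k.\]
\end{lemma}

\begin{proof} For $J\subset[n]$, define
\[M_J(t)=\exp\bigg(-2\sum_{\{u,v\}\subset J}D_{uv}(t)\bigg)\prod_{v\in J}w_v(t),\]
where the sum is over pairs of distinct elements. We claim that $M_J$ is a supermartingale. Let $m$ be the number of $v\in J$ with $t\in N^-(v)$. At step $t$, the exponential is multiplied by $\exp(-2\binom m2p_t)$. Failures can only decrease the product of the weights, so this product does not increase if $m=0$. If $m\geq1$, its conditional expectation is at most its previous value times
\[(1-p_t)\cdot(1-p_t)^{-m}\leq e^{2(m-1)p_t}\leq e^{2\binom m2p_t}.\]
This proves the claim.

Hence $Q(t)=k!\sum_{J\subset B,\,|J|=k}M_J(t)$ is a nonnegative supermartingale with $Q(0)\leq(\alpha|B|)^k$. Suppose that $B$ is clean at time $t$ and $W_B(t)\geq x$. The exponential factor in each nonzero term of $Q(t)$ is then at least $e^{-ck^2}\geq\Delta^{-4}$. Since all weights are at most $\beta$, summing over ordered $k$-tuples of distinct vertices gives
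\[Q(t)\geq\Delta^{-4}\prod_{i=0}^{k-1}\big(W_B(t)-i\beta\big)\geq\Delta^{-4}(x-k\beta)^k.\]
The lemma follows from the maximal inequality for nonnegative supermartingales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}] We first bound the probability that a given pair $\{u,v\}$ ever fails. Let $B=N^-(u)\cap N^-(v)$, so that $\alpha|B|\leq\ell^{-3}$. Suppose the pair first fails at step $t$. Then $D_{uv}(t-1)\leq c<D_{uv}(t)$, so $t\in B$ and in particular $t<v$. As $w_v(t-1)>0$, the set $B$ is clean at time $t-1$ by \eqref{eq:clean}. Moreover $p_i=w_i(t-1)$ for all $i\leq t$, so $W_B(t-1)\geq D_{uv}(t)>c$. Since $c-k\beta\geq3\ell^{-3}$, Lemma~\ref{lem:tail} shows that the pair fails with probability at most $\Delta^43^{-k}$.

Next, suppose that a vertex $v$ fails at some step $t$ because $D_v(t)>(1-\gamma/2)\ell$. As before, $B=N^-(v)$ is clean at time $t-1$, and $W_B(t-1)>(1-\gamma/2)\ell$. By Lemma~\ref{lem:tail}, this has probability at most
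\[\Delta^4\left(\frac{1-\gamma}{1-3\gamma/4}\right)^k\leq\Delta^4e^{-\gamma k/4}.\]
There are at most $\Delta^2$ pairs inside $N^-(v)$, and $k=\lfloor(\log\Delta)^2\rfloor$. Therefore
\[\Pr[v\text{ ever fails}]\leq\Delta^4e^{-\gamma k/4}+\Delta^63^{-k}\leq\frac1\Delta.\]

At a step where $v$ does not fail, the conditional expectation of its new weight equals its old weight. The vertex fails at most once, and then loses weight at most $\beta$. Thus
\[\Pr[v\in A]=\EE\,w_v(v-1)\geq\alpha-\beta\Pr[v\text{ ever fails}]\geq\frac{(1-2\gamma)\log\Delta}\Delta.\]
As $\gamma$ was arbitrary, the theorem follows.
\end{proof}

\section{Bounding the volume of \texorpdfstring{$K+I_K$}{K+I}: Proof of Proposition~\ref{prop:volume}}\label{sec:volume}

We begin by enclosing $I_K$ in a convex body, as in \cite{Schildkraut}.

\begin{definition}\label{def:polar} For $x\in\RR^d\setminus\{0\}$, let
\[h(x)=\|x\|_2\cdot\frac{\vol_{d-1}(\text{projection of $T$ onto }x^\perp)}{\vol T},\]
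and let $h(0)=0$. By Cauchy's projection formula, $h$ is a norm. We denote its unit ball by $M$. Thus $M=(\vol T)\,\Pi^*T$, where $\Pi^*T$ is the \emph{polar projection body} of $T$.
\end{definition}

The next lemma is due to Schmuckenschl\"ager \cite{Schmuckenschlager} for symmetric bodies. We recall the argument, which does not use symmetry.

\begin{lemma}\label{lem:covariogram} The function $g(x)=\vol(T\cap(T+x))/\vol T$ satisfies $g(x)\leq e^{-h(x)}$. In particular, $I_K\subset(22\log d)M$.
\end{lemma}

\begin{proof} Let $y$ be a unit vector and $t\geq0$. A chord of $T$ parallel to $y$ of length $a$ meets $T+ty$ in a segment of length $\max(a-t,0)$. Integrating over all such chords shows that the right derivative of $t\mapsto g(ty)$ at $0$ is $-h(y)$. The function $g$ is log-concave by the Brunn--Minkowski inequality, and $g(0)=1$. So $\log g(ty)\leq-t\,h(y)$.
\end{proof}

The description of $h$ as a derivative of $g$ also shows that applying an invertible linear map to $K$ applies the same map to $M$. It now suffices to prove that
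\begin{equation}\label{eq:goal}
\frac{\vol(K+tM)}{\vol K}\leq\exp\left(14\,t\,d^{8/9}\right)\qquad\text{for all }t\geq1,
\end{equation}
and this statement is invariant under linear maps. Choose $d$ vectors in $M$ whose determinant has maximal absolute value. After a linear change of coordinates, we may assume that they are the standard basis vectors $e_1,\dots,e_d$. From here on we no longer assume that $\vol K=1$.

We will compare both $K$ and $M$ with a small cube $P=[-\eta,\eta]^d$. For $J\subset[d]$, let $\pi_J$ be the coordinate projection onto $\RR^J$, and write $J^c=[d]\setminus J$. Adding the edges of $P$ one at a time shows that every convex body $C$ satisfies
\begin{equation}\label{eq:steiner}
\vol(C+P)=\sum_{J\subset[d]}(2\eta)^{|J|}\vol_{d-|J|}(\pi_{J^c}C),
\end{equation}
where a point has $\vol_0$ equal to $1$.

\begin{lemma}\label{lem:K-plus-P} We have $\vol(K+P)\leq\exp\big(6d(6\eta)^{1/3}\big)\vol K$.
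\end{lemma}

\begin{proof} Fix $J\subset[d]$ of size $k\geq1$. For a convex body $C$ and $y\in\pi_{J^c}C$, let $C_y\subset\RR^J$ be the section of $C$ over $y$, and put $m(C)=\max_y\vol_k(C_y)$.

We first show that $m(T)\geq1$. The Loomis--Whitney inequality \cite{LW} gives
\[\vol_k(T_y)^{k-1}\leq\prod_{i\in J}\vol_{k-1}(\pi_{J\setminus\{i\}}T_y).\]
Combining this with H\"older's inequality, and integrating over $y\in\pi_{J^c}T$, we get
\[\vol T\leq m(T)^{1/k}\int\prod_{i\in J}\vol_{k-1}(\pi_{J\setminus\{i\}}T_y)^{1/k}\,dy\leq m(T)^{1/k}\prod_{i\in J}\vol_{d-1}(\pi_{[d]\setminus\{i\}}T)^{1/k}.\]
Each $e_i$ lies in $M$, which means that $\vol_{d-1}(\pi_{[d]\setminus\{i\}}T)\leq\vol T$. Hence $m(T)\geq1$.

Every section $T_y$ has a translate inside $(T-T)\cap\RR^J=3(L\cap\RR^J)$. It follows that $\vol_k(L\cap\RR^J)\geq3^{-k}$.

We pass from $L$ to $K$ by an argument of Rogers and Shephard \cite{RS57}. Let $x\in L$, and write $x=\rho(a-b)$ with $a,b\in K$, where $\rho=\|x\|_L$ is the norm of $x$ with unit ball $L$. Then $K\cap(K+x)$ contains $(1-\rho)K+\rho a$. Therefore
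\begin{align*}
m(K)\vol K\geq\int\vol_k(K_y)^2\,dy&=\int_{\RR^J}\vol(K\cap(K+x))\,dx\\
&\geq\vol K\int_{L\cap\RR^J}(1-\|x\|_L)^d\,dx=\frac{\vol K\cdot\vol_k(L\cap\RR^J)}{\binom{d+k}k}.
\end{align*}
So $m(K)\geq3^{-k}/\binom{d+k}k$. The Rogers--Shephard inequality for sections and projections \cite{RS58} states that $m(K)\vol_{d-k}(\pi_{J^c}K)\leq\binom dk\vol K$. We conclude that
\[\vol_{d-k}(\pi_{J^c}K)\leq3^k\binom{d+k}k\binom dk\vol K,\]
and this holds for $k=0$ too. By \eqref{eq:steiner},
\[\frac{\vol(K+P)}{\vol K}\leq\sum_{k=0}^d\binom{2d}k^3(6\eta)^k\leq\bigg(\sum_{k=0}^{2d}\binom{2d}k(6\eta)^{k/3}\bigg)^3=\big(1+(6\eta)^{1/3}\big)^{6d}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:M-plus-P} For $t>0$, we have $\vol(tM+P)\leq\exp\Big(\frac32\big(\frac{5td}{2\eta}\big)^{2/3}\Big)\vol P$.
\end{lemma}

\begin{proof} Fix $J\subset[d]$ of size $k\geq1$. Any $k$ vectors in $\pi_JM$ have determinant at most $1$ in absolute value. Otherwise, replacing the vectors $e_j$ with $j\in J$ by their preimages in $M$ would contradict the maximality of $e_1,\dots,e_d$.

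Let $\xi_1,\dots,\xi_k$ be independent and uniform in $\pi_JM$. They have mean zero; let $\Gamma$ be their covariance matrix. Then
\[k!\det\Gamma=\EE\det(\xi_1,\dots,\xi_k)^2\leq1.\]
Among distributions with a given covariance, the Gaussian has the largest entropy. Hence
\begin{equation}\label{eq:petty}
\vol_k(\pi_JM)\leq(2\pi e)^{k/2}\sqrt{\det\Gamma}\leq\frac{5^k}{\sqrt{k!}}.
\end{equation}
Put $z=5td/(2\eta)$. Applying \eqref{eq:steiner} with the roles of $J$ and $J^c$ exchanged gives
\[\frac{\vol(tM+P)}{\vol P}\leq\sum_{k=0}^d\binom dk\left(\frac t{2\eta}\right)^k\frac{5^k}{\sqrt{k!}}\leq\sum_{k\geq0}\frac{z^k}{(k!)^{3/2}}\leq\bigg(\sum_{k\geq0}\frac{z^{2k/3}}{k!}\bigg)^{3/2}=e^{\frac32z^{2/3}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}] We use Ruzsa's triangle inequality in the form
\[\vol(K+tM)\vol P\leq\vol(K+P)\vol(tM+P).\]
To see this, note that $a+b=(a+p)+(b-p)$ for all $a\in K$, $b\in tM$ and $p\in P$. So the convolution of the indicator functions of $K+P$ and $tM+P$ is at least $\vol P$ throughout $K+tM$, and it remains to integrate.

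Take $\eta=d^{-1/3}$. For $t\geq1$, Lemmas~\ref{lem:K-plus-P} and~\ref{lem:M-plus-P} give
\[\log\frac{\vol(K+tM)}{\vol K}\leq6^{4/3}d^{8/9}+\frac32\left(\frac{5t}2\right)^{2/3}d^{8/9}\leq11\,d^{8/9}+3t\,d^{8/9}\leq14\,t\,d^{8/9}.\]
This is \eqref{eq:goal}. The proposition follows from Lemma~\ref{lem:covariogram} on taking $t=22\log d$.
\end{proof}

\begin{remark}\label{rmk:petty} For $J=[d]$, the bound $m(T)\geq1$ and \eqref{eq:petty} give $\vol M\leq(5^d/\sqrt{d!})\vol T$. Up to a factor exponential in $d$, this is Petty's inequality, which is the estimate used in \cite{Schildkraut}. Proposition~\ref{prop:volume} needs the corresponding estimates for all $J$ at once.
\end{remark}

\end{document}
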